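\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CH}{\widehat{CH}{}}
\newcommand{\adeg}{\widehat{\deg}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\oL}{\overline{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\slt}{\mathfrak{sl}(2)}

\begin{document}
\title[The Racah problem and the arithmetic standard conjectures]{The Racah problem and the arithmetic standard conjectures for arbitrary ample metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The arithmetic hard Lefschetz and Hodge index conjectures of Gillet and Soul\'e are proved for every arithmetically ample line bundle on split quadrics, on the Grassmannians $G(2,N)$ and $G(3,N)$, and on their products, over any ring of integers. They are also proved in codimension at most three for all Grassmannians. No symmetry is required of the metric. A sharp inequality, valid on every flag variety, reduces the question to a finite eigenvalue problem. For the Grassmannians, this problem is treated by means of the intermediate Casimir operators of $\slt$.
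\end{abstract}
\maketitle

\section{Introduction}
The purpose of this article is to use the Racah problem for $\slt$ to establish the arithmetic standard conjectures, for all ample metrics, on several infinite families of varieties.

These conjectures were proposed by Gillet and Soul\'e \cite{GS} as counterparts of those of Grothendieck. Let $X$ be a regular scheme of dimension $d+1$, projective and flat over $\Z$, and let $\CH^{p}(X)_{\R}$ be its real arithmetic Chow groups. A Hermitian line bundle $\oL$ on $X$ is \emph{arithmetically ample} if $L$ is ample, its curvature is positive, and the sections of each large power of $L$ are generated by those of sup norm less than $1$. Write $\hL=\widehat{c}_1(\oL)$. In the form given by Soul\'e \cite[\S5.3]{So} (see also \cite{KT}), the conjectures assert that for every such $\oL$ and for $2p\leqslant d+1$,
\begin{subequations}
\label{Conj}
\begin{gather}
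\label{HL}
\hL^{d+1-2p}:\CH^{p}(X)_{\R}\rightarrow \CH^{d+1-p}(X)_{\R}\quad\text{is bijective},
\\
\label{HI}
(-1)^{p}\,\adeg\big(x^2\,\hL^{d+1-2p}\big)>0\quad\text{if } 0\neq x\in \CH^{p}(X)_{\R},\ \ \hL^{d+2-2p}x=0.
\end{gather}
\end{subequations}
For $p=0$, \eqref{HI} says that the height $\adeg(\hL^{d+1})$ is positive, which is true for arithmetically ample bundles \cite{Zh1}.

The inequality \eqref{HI} for $p=1$ is due to Faltings and Hriljac on arithmetic surfaces and to Moriwaki \cite{Mo} in general. K\"unnemann \cite{Ku} reduced \eqref{Conj} to the Arakelov Chow groups and treated projective spaces. Takeda \cite{Ta} showed that on Grassmannians and flag schemes \eqref{Conj} becomes true once a given positive metric is multiplied by a small enough constant. The closest earlier work is that of Kresch and Tamvakis \cite{KT}, who proved \eqref{Conj} on $G(2,N)$ for the invariant metric of the Pl\"ucker embedding. Their proof amounts to an estimate for the sums
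\begin{align}
\label{T-Def}
T_s=\sum_{k=1}^{N-1}(-1)^{k+1}H_k\,R_k(s),\qquad H_k=1+\frac12+\cdots+\frac1k,
\end{align}
where the $R_k(s)$, $0\leqslant k,s\leqslant N-1$, are the Racah polynomials
\begin{align}
\label{Racah}
R_k(s)={}_4F_3\left(\genfrac{}{}{0pt}{}{-k,\,k+1,\,-s,\,s+1}{1,\,1+N,\,1-N};1\right).
\end{align}
The bound $|R_k(s)|\leqslant 1$ that they conjectured was obtained by Caughman and Terada \cite{CT}. For an arbitrary ample metric, \eqref{Conj} was to our knowledge open even on $G(2,4)$.

We shall prove that on a product of split quadrics and of Grassmannians $G(r,N)$ with $r\leqslant 3$, a line bundle of positive curvature satisfies \eqref{Conj} for all $p$ if and only if its height is positive. The same holds for $p\leqslant 3$ with no restriction on $r$. The proof has an analytic and an algebraic part. The analytic part shows that, among the metrics of given height on any flag variety, the invariant one is the least favorable to \eqref{HI}. The algebraic part follows the method of Genest, Vinet and Zhedanov \cite{GVZ}, which goes back to \cite{GZ}: the quantity of interest is expressed through intermediate Casimir operators, and its properties are read off from their commutator and from the overlaps of their eigenvectors.

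The plan is as follows. In Section 2, a height is attached to each primitive cohomology class, and the conjectures are reduced to the positivity of these heights. Their dependence on the metric is determined in Section 3. In Section 4, the heights on a Grassmannian are identified with the eigenvalues of an operator built from intermediate Casimirs, and the lowest eigenvalue is located in the cases stated above. Quadrics are treated in Section 5, where the main theorem is assembled. The remaining case is described in the conclusion.

\section{The heights of primitive classes}
This section describes the Arakelov Chow groups of a flag scheme. An operator on primitive cohomology is introduced, and its positivity is shown to imply \eqref{Conj}. Its behavior under products is then given.

\subsection{Arakelov Chow groups}
Let $X_{\Z}=G/P$ be a flag scheme of a split semisimple group over $\Z$, let $F$ be a number field, and put $X=X_{\Z}\otimes\mathcal{O}_F$. The manifold $M=X_{\Z}(\C)$, of dimension $d$, has no odd cohomology, and $X(\C)$ consists of one copy of $M$ for each embedding $\sigma:F\rightarrow\C$. By the Bruhat decomposition and the finiteness of the class group,
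\begin{align*}
CH^{p}(X)_{\R}=H^{2p}(M,\R)=:V^{p}.
\end{align*}
We use the standard maps of \cite{GS0}. A class $x\in\CH^{p}(X)_{\R}$ has an image $\zeta(x)\in V^{p}$ and a curvature form $\omega(x)$. The kernel of $\zeta$ consists of the classes $a(\eta)$, with $\eta$ a real $(p-1,p-1)$-form compatible with complex conjugation. One has
\begin{align}
\label{Rules}
a(\eta)\,x=a(\eta\,\omega(x)),\qquad \omega(a(\eta))=dd^c\eta,\qquad \adeg\,a(\eta)=\frac{1}{2[F:\mathbb{Q}]}\int_{X(\C)}\eta,
\end{align}
the degree being normalized so as to be invariant under extension of $F$.

Let $\oL$ have positive curvature and let $\ell=\zeta(\hL)$. The Arakelov Chow group $A^{p}$ consists of the classes $x$ such that $\omega(x)$ is harmonic for the K\"ahler form $\omega(\hL)$. K\"unnemann \cite{Ku} proved that $A=\bigoplus A^p$ has an $\hL$-stable orthogonal complement on which \eqref{Conj} holds. It is therefore enough to prove \eqref{Conj} for the groups $A^p$.

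Put $\epsilon=a(1)$. For $\beta\in V^{p-1}$, let $\epsilon\beta$ be the image under $a$ of the harmonic representative of $\beta$, so that $\epsilon x=\epsilon\,\zeta(x)$ for $x\in A$. There is an exact sequence
\begin{align}
\label{Exact}
0\rightarrow V^{p-1}\xrightarrow{\ \epsilon\ }A^{p}\xrightarrow{\ \zeta\ }V^{p}\rightarrow 0.
\end{align}
Indeed, an element of $A^p\cap\ker\zeta$ is of the form $a(\eta)$ with $\eta=(\eta_\sigma)$ harmonic. By Dirichlet's unit theorem, applied to constant functions on Schubert cycles, it depends only on the sum of the classes of the $\eta_\sigma$. The map $\epsilon$ is injective because $\adeg(\epsilon\beta\cdot x)=\frac12\int_M\beta\,\zeta(x)$.

\subsection{The height operator}
Throughout, we write $m=d-2p$ and
\begin{align*}
P^{p}=\{\alpha\in V^{p}\,:\,\ell^{m+1}\alpha=0\}.
\end{align*}
By the Hodge--Riemann relations, $(-1)^{p}\int_M\alpha\beta\,\ell^{m}$ is positive definite on $P^p$. If $\widehat\alpha,\widehat\beta\in A^p$ are lifts of $\alpha,\beta\in P^{p}$, the number $\adeg(\widehat\alpha\widehat\beta\hL^{m+1})$ is independent of the lifts, by \eqref{Exact}. A self-adjoint operator $\cQ$ on $P^{p}$ is thus defined by
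\begin{align}
\label{Q-Def}
\adeg\big(\widehat\alpha\,\widehat\beta\,\hL^{m+1}\big)=(m+1)\int_M(\cQ\alpha)\,\beta\,\ell^{m}.
\end{align}
For $\alpha\neq 0$, we call the Rayleigh quotient
\begin{align*}
h_{\alpha}(\oL)=\frac{\adeg(\widehat\alpha^{2}\,\hL^{m+1})}{(m+1)\int_M\alpha^2\ell^{m}}
\end{align*}
the \emph{height} of $\alpha$. For $\alpha=1$ one recovers the normalized height $h_1(\oL)$ of $X$.

\begin{lemma}
\label{Criterion}
If $\cQ$ is positive definite on $P^0,\ldots,P^{p}$, then \eqref{Conj} holds in codimension $p$.
\end{lemma}
\begin{proof}
Consider the form $b_p(x,y)=\adeg(xy\hL^{m+1})$ on $A^{p}$, where $m\geqslant -1$. The subspace $I=\epsilon V^{p-1}$ is isotropic, and it meets the radical trivially by the hard Lefschetz theorem on $M$. One has $I^{\perp}/I=P^{p}$, with the form \eqref{Q-Def}. Hence $b_p$ is non-degenerate, of signature $(-1)^{p}\dim P^{p}$. Since $\dim A^{p}=\dim A^{d+1-p}$, this gives \eqref{HL}.

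The same applies to $b_{p-1}$, which is the restriction of $b_p$ to $\hL A^{p-1}$. The kernel of $\hL^{m+2}$ in $A^p$ is the orthogonal complement of $\hL A^{p-1}$. Its dimension is $\dim P^{p}+\dim P^{p-1}$ and its signature is $(-1)^{p}(\dim P^{p}+\dim P^{p-1})$, whence \eqref{HI}.
\end{proof}

\subsection{Products}
Replacing $\oL$ by $\oL^{\otimes n}$ multiplies $\cQ$ by $n$, and rescaling the metric adds a scalar to $\cQ$. Products are handled by the next lemma.

\begin{lemma}
\label{Products}
For $\oL_1\boxtimes\oL_2$ on $X_1\times X_2$, the eigenvalues of $\cQ$ on $P^p$ are of the form $\kappa_1+\kappa_2$, where $\kappa_i$ is an eigenvalue for $\oL_i$ in codimension $p_i$ and $p_1+p_2\leqslant p$.
\end{lemma}
\begin{proof}
A primitive class $\alpha$ satisfies $\cQ\alpha=\kappa\alpha$ if and only if it has a lift annihilated by $(\hL-2\kappa\epsilon)^{m+1}$. To see this, write $(\hL-2\kappa\epsilon)^{m+1}\widehat\alpha=\epsilon\gamma$. By \eqref{Q-Def}, the eigenvalue equation says that $\gamma$ is orthogonal to $P^{p}$, that is, $\gamma=\ell^{m+1}\gamma'$ with $\gamma'\in V^{p-1}$. The required lift is then $\widehat\alpha-\epsilon\gamma'$.

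Take such lifts $\widehat\alpha_1,\widehat\alpha_2$ on the two factors and put $D_i=\hL_i-2\kappa_i\epsilon$. The span of the classes $D_1^{j}D_2^{k}\widehat\alpha_1\widehat\alpha_2$ is stable under $D_1+D_2$, and $\zeta$ is injective on it. The primitive classes in its image therefore have eigenvalue $\kappa_1+\kappa_2$. As $\alpha_1,\alpha_2$ run through eigenbases, these images decompose the cohomology of the product into graded $\ell$-stable subspaces.
\end{proof}

\section{The variation of the metric}
Here the heights $h_\alpha$ are regarded as functionals of the metric. They are shown to be convex along plurisubharmonic paths. A sharp comparison between $h_\alpha$ and $h_1$ is deduced.

\subsection{Setting up the problem}
Let $\oL_0$ be the line bundle of class $\ell$ on $X_{\Z}$, with a metric invariant under the compact form of $G$, and let $\omega_0$ be its curvature. As the class group is finite, $\hL=\hL_0+a(\varphi)$ for some smooth functions $\varphi=(\varphi_\sigma)$.

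Fix $0\neq\alpha\in P^{p}$. If $\varphi$ is a function on $M$ with $\omega_\varphi=\omega_0+dd^c\varphi>0$, let $\alpha_\varphi=\alpha_0+dd^c\eta$ be the $\omega_\varphi$-harmonic representative of $\alpha$. It satisfies $\alpha_\varphi\,\omega_\varphi^{m+1}=0$ pointwise, so that
\begin{align*}
\mu_{\alpha,\varphi}=\alpha_\varphi^2\,\omega_\varphi^{m}\Big/\int_M\alpha^2\ell^m
\end{align*}
is a probability measure. Introduce the functional
\begin{align}
\label{E-Def}
\cE_\alpha(\varphi)=\frac{\int_M\theta}{(m+1)\int_M\alpha^2\ell^m},\qquad \theta=\eta\,(\alpha_\varphi+\alpha_0)\,\omega_\varphi^{m+1}+\varphi\,\alpha_0^2\sum_{j=0}^{m}\omega_\varphi^{j}\,\omega_0^{m-j}.
\end{align}
It does not depend on the choice of $\eta$, since $\ell^{m+1}\alpha=0$. The rules \eqref{Rules} give
\begin{align}
\label{Difference}
h_\alpha(\oL)-h_\alpha(\oL_0)=\frac{1}{2[F:\mathbb{Q}]}\sum_{\sigma}\cE_\alpha(\varphi_\sigma).
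\end{align}

Along a smooth path $\varphi_t$, the form $\alpha_{\varphi_t}$ is smooth in $t$ and $\eta$ can be chosen smooth in $t$. Differentiate $\int_M\theta$ and integrate by parts. The variation of $\eta$ contributes $2\int\dot\eta\,\alpha_\varphi\,\omega_\varphi^{m+1}=0$, and that of $\varphi$ contributes $(m+1)\int\dot\varphi\,\alpha_\varphi^2\,\omega_\varphi^{m}$. Thus
\begin{align}
\label{First-Variation}
\frac{d}{dt}\cE_\alpha(\varphi_t)=\int_M\dot\varphi_t\,d\mu_{\alpha,\varphi_t},\qquad |\cE_\alpha(\varphi)-\cE_\alpha(\varphi')|\leqslant\sup|\varphi-\varphi'|,
\end{align}
where the second formula follows from the first along a segment.

\subsection{Main observation: convexity}
Let $w$ be a complex variable and let $t=\operatorname{Re}w$.

\begin{lemma}
\label{Convexity}
Let $\varphi_t$ be a smooth path with $\omega_{\varphi_t}>0$. If the form $\Omega=\omega_0+dd^c\varphi$, computed on $M\times\C$, is semipositive, then $\cE_\alpha(\varphi_t)$ is convex in $t$.
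\end{lemma}
\begin{proof}
Let $\cA=\alpha_0+dd^c\eta$, again computed on $M\times\C$. Use $\cA$ and $\Omega$ in place of $\alpha_\varphi$ and $\omega_\varphi$ in the definition of $\theta$. Then $dd^c\theta=\cA^2\Omega^{m+1}$. Since integration over $M$ commutes with $dd^c$, it must be shown that $(-1)^p\int_M\cA^2\Omega^{m+1}$ is a non-negative multiple of $i\,dw\wedge d\bar w$.

Let $v$ be the lift of $\partial_w$, of type $(1,0)$, such that $\iota_v\Omega$ vanishes on the fibers. On a given fiber, write $\omega$ for the restriction of $\Omega$, and put
\begin{align*}
c=-i\,\Omega(v,\bar v)\geqslant 0,\qquad b=(\iota_{\bar v}\cA)|_{M}.
\end{align*}
The form $b$ has type $(p,p-1)$. Because $\alpha_\varphi\,\omega^{m+1}=0$, the coefficient of $i\,dw\wedge d\bar w$ in $\int_M\cA^2\Omega^{m+1}$ is
\begin{align}
\label{Second-Variation}
-i\int_M\iota_{\bar v}\iota_v(\cA^2\Omega^{m+1})=(m+1)\int_M c\,\alpha_\varphi^2\,\omega^m-2i\int_M b\wedge\bar b\wedge\omega^{m+1}.
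\end{align}
The first term on the right has the sign $(-1)^p$.

For the second term, note that $\cA\,\Omega^{m+1}$ is closed and lies in the ideal generated by $dw$ and $d\bar w$. Its Lie derivative along $\bar v$ lies in the same ideal. Cartan's formula then gives
\begin{align}
\label{db}
db\wedge\omega^{m+1}=0.
\end{align}
Hence $\partial b$ and $\bar\partial b$ are primitive, and the K\"ahler identities yield $\bar\partial^{*}\partial b=\partial^{*}\bar\partial b=0$. Let $\mathcal{G}$ be the Green operator of $\omega$ and set
\begin{align*}
b'=\mathcal{G}\,d^{*}db=\mathcal{G}\,(\partial^{*}\partial b+\bar\partial^{*}\bar\partial b).
\end{align*}
This form has type $(p,p-1)$. It is primitive, since $\mathcal{G}$ and $d^{*}$ commute with contraction by $\omega$. As $M$ has no odd cohomology, $b-b'$ is exact. By \eqref{db} and Stokes' theorem, $b$ may thus be replaced by $b'$ in \eqref{Second-Variation}. The pointwise Hodge--Riemann inequality $(-1)^{p-1}i\,b'\wedge\bar b'\wedge\omega^{m+1}\geqslant 0$ shows that the second term also has the sign $(-1)^p$.
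\end{proof}

\subsection{The invariant metric as a minimizer}
\begin{theorem}
\label{Comparison}
On every flag scheme, for every $\oL$ of positive curvature and every non-zero primitive class $\alpha$, one has
\begin{align}
\label{Onofri}
h_\alpha(\oL)-h_1(\oL)\geqslant h_\alpha(\oL_0)-h_1(\oL_0).
\end{align}
\end{theorem}
\begin{proof}
By \eqref{Difference}, it suffices to prove that $\cE_\alpha(\varphi)\geqslant\cE_1(\varphi)$. The $\omega_0$-harmonic forms are invariant under the compact group. Consequently $\mu_{\alpha,0}$ is the invariant probability measure $\mu$ on $M$, whatever $\alpha$ may be.

For large $k$, let $n_k=\dim H^0(M,L^k)$ and consider the norms
\begin{align*}
\|s\|_\varphi^2=\int_M|s|_0^2\,e^{-k\varphi}\,d\mu,\qquad s\in H^0(M,L^k).
\end{align*}
Let $\rho_{k,\varphi}$ be the average of $|s|_0^2e^{-k\varphi}$ over an orthonormal basis. By the Tian--Bouche asymptotics \cite[Theorem 4.1.1]{MM}, $\rho_{k,\varphi}$ tends to $\omega_\varphi^d/\omega_0^d$, uniformly on $M$ and in compact smooth families of K\"ahler potentials. By invariance, $\rho_{k,0}=1$.

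Choose a basis $s_i$ which is orthonormal for $\|\cdot\|_0$ and orthogonal for $\|\cdot\|_\varphi$, with $\|s_i\|_\varphi^2=e^{-k\lambda_i}$, and put
\begin{align*}
\psi_t=\frac1k\log\Big(\frac{1}{n_k}\sum_i e^{kt\lambda_i}|s_i|_0^2\Big).
\end{align*}
Lemma \ref{Convexity} applies to this path, because $k\Omega$ is the pullback of the Fubini--Study form by the map $[e^{kw\lambda_i/2}s_i]$. Since $\psi_0=0$, convexity and \eqref{First-Variation} give
\begin{align}
\label{Tangent}
\cE_\alpha(\psi_1)\geqslant\int_M\dot\psi_0\,d\mu=\frac{1}{n_k}\sum_i\lambda_i.
\end{align}
As $k\rightarrow\infty$, the function $\psi_1=\varphi+k^{-1}\log\rho_{k,\varphi}$ tends uniformly to $\varphi$. The left-hand side of \eqref{Tangent} thus tends to $\cE_\alpha(\varphi)$. For the right-hand side, differentiate in $u$ the logarithm of the Gram determinant of the $s_i$ for $\|\cdot\|_{u\varphi}$. This gives
\begin{align*}
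\frac{1}{n_k}\sum_i\lambda_i=\int_0^1du\int_M\varphi\,\rho_{k,u\varphi}\,d\mu\ \longrightarrow\ \int_0^1du\int_M\varphi\,d\mu_{1,u\varphi}=\cE_1(\varphi),
\end{align*}
which completes the proof.
\end{proof}

By Lemma \ref{Criterion} and Theorem \ref{Comparison}, \eqref{Conj} holds on any flag scheme as soon as $h_1(\oL)$ exceeds a constant which is independent of the metric and of $F$. To reach all ample metrics, we shall show that the right-hand side of \eqref{Onofri} is non-negative. In other words, \emph{the class $1$ should have the lowest eigenvalue of $\cQ$ for the invariant metric}.

\begin{remark}
For $\alpha=1$, the functional $\cE_1$ is the Aubin--Mabuchi energy. Its convexity, its relation to heights and its approximation by determinants are well known \cite{Do,Zh2}. The use of convexity at a homogeneous metric is modeled on Berman's approach to the Moser--Trudinger--Onofri inequality \cite{Be}.
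\end{remark}

\section{The Racah problem and the Grassmannians}
In this section, $X$ is the Grassmannian $G(r,N)$ of rank $r$ subbundles of $\Z^N$, and $\oL_0$ is the Pl\"ucker bundle with its standard metric. The operator $\cQ$ is written in terms of intermediate Casimir operators and of the sums \eqref{T-Def}. These sums are proved to be monotone. The lowest eigenvalue of $\cQ$ is then found for $r\leqslant3$, and in codimension at most three for all $r$.

\subsection{The arithmetic Lefschetz operator}
Harmonic forms on $M$ are closed under products, so that $A$ is a ring. Let $\mathcal{S}$ and $\mathcal{S}'$ be the universal subbundle and quotient bundle. We evaluate symmetric polynomials in $x_1,\ldots,x_r$ in $A$ by treating the $x_i$ as the arithmetic Chern roots of $\overline{\mathcal{S}}{}^{*}$. With $p_k=\sum_i x_i^k$, the basic relation of the arithmetic Schubert calculus of Maillot and Tamvakis \cite{Ma,Tam} reads
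\begin{align*}
\widehat c(\overline{\mathcal{S}})\,\widehat c(\overline{\mathcal{S}}{}')=1-\epsilon\sum_{k=1}^{N-1}H_k\,p_k.
\end{align*}
It implies that in $A[y]$,
\begin{align}
\label{Bethe}
y^N\equiv\epsilon\sum_{k=1}^{N-1}H_k\,p_k\,y^{N-1-k}\quad \text{modulo}\quad\prod_{i=1}^{r}(y-x_i).
\end{align}

Let $W=\R[y]/(y^N)$, viewed as the irreducible $\slt$-module whose raising operator $e$ is multiplication by $y$. The monomials are orthogonal for an inner product in which the lowering operator $f$ is adjoint to $e$. The map
\begin{align}
\label{Slater}
g_1\wedge\cdots\wedge g_r\mapsto\det\big(g_a(x_b)\big)\big/\det\big(x_b^{r-a}\big)
\end{align}
identifies $\Lambda^rW$ with $V=\bigoplus V^p$, wedges of monomials corresponding to Schubert classes. For $u\in\operatorname{End}W$, let $u^{(a)}$ denote its action on the $a$-th factor of $W^{\otimes r}$. Multiplication by $p_k$ is then $\sum_a(e^k)^{(a)}$. In particular, $\ell$ is the total raising operator and the primitive classes are the lowest weight vectors.

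Evaluated in $A$ on polynomials of degree less than $N$, formula \eqref{Slater} defines a linear lift $\beta\mapsto\widehat\beta$. The quotient of determinants is $A$-multilinear, and it vanishes if some $g_a$ is divisible by $\prod(y-x_i)$. Hence \eqref{Bethe} gives
\begin{align*}
\hL_0\,\widehat\beta=\widehat{\ell\beta}+\epsilon\,U\beta,\qquad U=\sum_{k=1}^{N-1}H_k\sum_{a,b=1}^{r}(e^k)^{(a)}E_k^{(b)},
\end{align*}
where $E_k$ sends $y^{N-1}$ to $y^{N-1-k}$ and annihilates the other monomials. For $\alpha,\beta\in P^p$, it follows that
\begin{align}
\label{String-Sum}
\adeg\big(\widehat\alpha\,\widehat\beta\,\hL_0^{m+1}\big)=\frac12\sum_{j=0}^{m}\int_M\beta\,\ell^{m-j}\,U\ell^{j}\alpha.
\end{align}
The operator $U$ has weight zero, so it differs from its $\slt$-invariant component by a commutator with $\ell$. For such a commutator, the sum \eqref{String-Sum} telescopes to zero. Therefore $\cQ$ is the restriction to the primitive classes of half the invariant component of $U$. We denote this operator on $V$ by $\cQ$ as well.

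\subsection{The intermediate Casimir operators}
Let $K^{(ab)}$ be the Casimir operator of $\slt$ acting on the factors $a$ and $b$ of $W^{\otimes r}$. Its eigenvalues are $s(s+1)$, where the spin $s$ takes the values $0,\ldots,N-1$. Let $T^{(ab)}$ be the function of $K^{(ab)}$ which is equal to $T_s$ in spin $s$.

\begin{lemma}
On $\Lambda^rW$, one has
\begin{align}
\label{Q-Casimir}
\cQ=\frac{r}{2N}\sum_{k=1}^{N-1}H_k-\frac1N\sum_{a<b}T^{(ab)}.
\end{align}
\end{lemma}
\begin{proof}
The operator $e^kE_k$ has trace $1$, so its invariant component is $1/N$. This accounts for the terms $a=b$ of $U$.

Decompose $\operatorname{End}W=\bigoplus_{k=0}^{N-1}\mathfrak{g}_k$, where $\mathfrak{g}_k$ has spin $k$ and contains $e^k$. Let $C_k\in\mathfrak{g}_k\otimes\mathfrak{g}_k$ be the canonical element of the trace form. The invariant component of $e^k\otimes E_k$ is $C_k/(2k+1)$. It remains to show that $C_k$ acts on the spin $s$ component of $W\otimes W$ by
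\begin{align}
\label{Ck}
(-1)^k(2k+1)R_k(s)/N.
\end{align}

The $k$-th power of $K^{(12)}$ is a combination of $C_0,\ldots,C_k$, and the first $N$ powers are independent. Thus $C_k$ is a polynomial of degree $k$ in $K^{(12)}$. Since $\operatorname{tr}(C_kC_l)=0$ for $k\neq l$, these polynomials are orthogonal for the weight $2s+1$ on $\{0,\ldots,N-1\}$. This is the weight of the polynomials \eqref{Racah} \cite[\S9.2]{KLS}. Finally, on the vector of spin $0$, the operator $1\otimes u$ acts as $(-1)^k u\otimes 1$ for $u=e^k$, and hence for all $u\in\mathfrak{g}_k$. The value of $C_k$ at $s=0$ is thus $(-1)^k(2k+1)/N$, which proves \eqref{Ck}.
\end{proof}

\begin{remark}
Formula \eqref{Ck} is Racah's expression for the scalar product of two tensor operators. A related use of the principal $\slt$, for arithmetic volumes over function fields, can be found in \cite{WW}.
\end{remark}

\subsection{Monotonicity of the spectrum}
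The spins that occur in $\Lambda^2W$ are $N-2,N-4,\ldots$. The corresponding values of $T_s$ are ordered.

\begin{lemma}
\label{Monotone}
One has $T_{N-2}\geqslant T_{N-4}\geqslant T_{N-6}\geqslant\cdots$.
\end{lemma}
\begin{proof}
Put $a_k=k(N^2-k^2)$. For a function $g$ on $\{0,\ldots,N-1\}$, let $F_k=a_k(g_k-g_{k-1})$, with $F_0=F_N=0$. Define the operators
\begin{gather*}
(Jg)_k=k(k+1)\,g_k,\qquad (Dg)_k=\frac{F_k-F_{k+1}}{2(2k+1)},
\\
(Bg)_k=\frac{k\,a_{k+1}\,g_{k+1}-(k+1)\,a_k\,g_{k-1}}{2k+1}.
\end{gather*}
The operators $J$ and $D$ are the two intermediate Casimirs of the Racah problem underlying \eqref{Ck}, written in the eigenbasis of the first. By comparing coefficients, one verifies that
\begin{align}
\label{Algebra}
[D,J]=J+2D-B+1-N^2,\qquad 2\big((B+J-D)g\big)_k=F_k+F_{k+1}.
\end{align}

Let a prime indicate that an operator acts on the variable $s$ of $R=R_k(s)$. The recurrence relation of the Racah polynomials \cite[\S9.2]{KLS} and the symmetry $R_k(s)=R_s(k)$ give $DR=J'R$ and $D'R=JR$. It follows that $[D,J]R=[D',J']R$. By \eqref{Algebra}, this means $B'R=(B+J-D)R$, that is,
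\begin{align}
\label{Structure}
2\,(B'R)_k(s)=F_k+F_{k+1},\qquad F_k=a_k\big(R_k(s)-R_{k-1}(s)\big).
\end{align}

Let $S_s=\sum_{k=0}^{N-1}(-1)^kR_k(s)$. Summing \eqref{Structure} against $(-1)^k$ yields
\begin{align}
\label{S-Rec}
\big(N^2-(s+1)^2\big)S_{s+1}=(N^2-s^2)\,S_{s-1},\qquad 1\leqslant s\leqslant N-1.
\end{align}
In particular $S_{N-2}=S_{N-4}=\cdots=0$. Assume from now on that $s\geqslant1$ and $s\equiv N-1$ modulo $2$, so that $2(D'S)_s=(N^2-1-s(s+1))S_s$. Summing \eqref{Structure} against $(-1)^kH_k$, with $H_0=0$, yields
\begin{align*}
-2(B'T)_s&=\sum_{k=1}^{N-1}(-1)^k\frac{F_k}{k}=\sum_{k=0}^{N-1}(-1)^k\big(2N^2-1-2k(k+1)\big)R_k(s)-N^2
\\
&=\big(N^2+s(s+1)\big)S_s-N^2.
\end{align*}
This can be written as
\begin{gather}
\label{T-Rec}
(N^2-s^2)\,T_{s-1}=\big(N^2-(s+1)^2\big)T_{s+1}+(2s+1)\,\beta_s,
\\
\nonumber
\beta_s=\frac{S_s}{2}+\frac{N^2}{2}\,\frac{S_s-1}{s(s+1)}.
\end{gather}

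We claim that $\beta_s\leqslant\beta_{s+2}$. From \eqref{Racah}, $S_0=1$ if $N$ is odd and $S_1=N^2/(N^2-1)$ if $N$ is even. Consider the polygon through $(0,1)$ and the points $(s(s+1),S_s)$. By \eqref{S-Rec}, its slope between the indices $s$ and $s+2$ is $S_s/[2(N^2-(s+2)^2)]$. This includes $s=0$ if $N$ is odd, while the first slope is $1/[2(N^2-1)]$ if $N$ is even. The polygon is thus increasing and convex, and both terms of $\beta_s$ increase with $s$.

By \eqref{T-Rec}, $T_{N-2}=\beta_{N-1}$, and $T_{s-1}$ is a convex combination of $T_{s+1}$ and $\beta_s$. Descending induction gives $\beta_s\leqslant T_{s-1}\leqslant T_{s+1}$ for $s\leqslant N-3$.
\end{proof}

For $r=2$, the class $1$ has spin $N-2$. By \eqref{Q-Casimir} and Lemma \ref{Monotone}, it has the lowest eigenvalue of $\cQ$.

\subsection{The three-fold tensor product}
For $r=3$, the operators $K^{(ab)}$ do not commute, and the overlaps of their eigenvectors are needed.

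\begin{lemma}
\label{Three}
On $G(3,N)$, the class $1$ has the lowest eigenvalue of $\cQ$.
\end{lemma}
\begin{proof}
Put $n=N-1\geqslant3$. Let $\Pi^{(ab)}$ be the projection on spin $n-1$ in the factors $a,b$, and let $\Pi=\sum_{a<b}\Pi^{(ab)}$. Lemma \ref{Monotone} gives, on $\Lambda^3W$,
\begin{align}
\label{Bound}
\sum_{a<b}T^{(ab)}\leqslant 3\,T_{n-3}+(T_{n-1}-T_{n-3})\,\Pi.
\end{align}
Realize $W$ on the polynomials in $z$ of degree at most $n$, with $f=\partial_z$. The spin $n-j$ component of $W\otimes W$ consists of multiples of $(z_1-z_2)^j$. The class $1$ becomes the Vandermonde determinant, of degree $3$. It thus involves only the spins $n-1$ and $n-3$, and it realizes equality in \eqref{Bound}. It remains to prove that it has the largest eigenvalue of $\Pi$.

The lowest weight vectors of $W^{\otimes3}$ are the translation invariant polynomials. Consider those of degree $k+1$. By the Clebsch--Gordan rule, $\Pi^{(12)}$ has rank one on this space if $0\leqslant k\leqslant n$, and vanishes otherwise. Its image is spanned by the product of $z_1-z_2$ with the polarization of $(z-z_3)^k$, namely
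\begin{gather*}
u=(z_1-z_2)\sum_{i=0}^{k}\pi_i\,(z_1-z_3)^i(z_2-z_3)^{k-i},
\\
\pi_i=\binom{n-1}{i}\binom{n-1}{k-i}\Big/\binom{2n-2}{k}.
\end{gather*}
The $\pi_i$ form a symmetric unimodal probability distribution, and $\pi_1\geqslant k\pi_0$.

Let $\chi(g)$ be the value of $\frac12(\partial_1-\partial_2)g$ at $(1,1,0)$. This functional annihilates every eigenspace of $K^{(12)}$ other than that of spin $n-1$, and $\chi(u)=1$. Hence $\Pi^{(12)}g=\chi(g)u$. For antisymmetric $g$, it follows that $\Pi g=\chi(g)(u+u'+u'')$, where $u'$ and $u''$ are the cyclic permutations of $u$. Expanding $u'=u(z_2,z_3,z_1)$ to first order at $(1+\delta,1-\delta,0)$ gives the Racah coefficient
\begin{align*}
\chi(u')=\chi(u'')=\tfrac12(-1)^k\big[(k-1)\pi_0+2\pi_1\big].
\end{align*}
The only possible non-zero eigenvalue of $\Pi$ in this degree is therefore
\begin{align*}
\nu_k=1+(-1)^k\big[(k-1)\pi_0+2\pi_1\big].
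\end{align*}
The class $1$ corresponds to $k=2$, for which $\nu_2\geqslant 1+2\pi_0+\pi_1=2$. One has $\nu_0=0$, and $\nu_k\leqslant1$ for odd $k$. For even $k\geqslant4$, one has $\pi_2\geqslant\pi_1\geqslant k\pi_0$, and hence $\nu_k\leqslant1+\pi_2+\pi_1+\pi_{k-1}\leqslant2$.
\end{proof}

\subsection{Low codimension for all Grassmannians}
\begin{lemma}
\label{Low}
On every $G(r,N)$, the eigenvalues of $\cQ$ on $P^p$ for $p\leqslant3$ are at least $h_1(\oL_0)$.
\end{lemma}
\begin{proof}
By the preceding results and the duality $G(r,N)\cong G(N-r,N)$, we may assume that $4\leqslant r\leqslant N-4$. Then $P^1=0$, while $P^2$ and $P^3$ are lines. Let $\delta_2$ and $\delta_3$ be the eigenvalues of $\cQ-h_1(\oL_0)$ on them.

Let $g$ and $g'$ be the unit vectors of $\Lambda^2W$ along $y^i\wedge y^j$ and $y^{i+1}\wedge y^{j-1}$, where $i-j\in\{1,2\}$. Write $K=K^{(12)}$ and $T=T^{(12)}$. On a weight space, $K$ differs from $ef$ by a scalar, so that $Kg=\langle g,Kg\rangle g+c\,g'$ with $c>0$. By Lemma \ref{Monotone}, $T$ is a non-decreasing function of $K$ on $\Lambda^2W$. Chebyshev's inequality then gives
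\begin{align*}
c\,\langle g',Tg\rangle=\langle g,KTg\rangle-\langle g,Kg\rangle\langle g,Tg\rangle\geqslant0.
\end{align*}
In each of the pairs of Schubert classes $\{(2),(1,1)\}$, $\{(3),(2,1)\}$ and $\{(2,1),(1,1,1)\}$, the two wedges differ by such a replacement, with no reordering of the factors. By \eqref{Q-Casimir}, the corresponding matrix elements of $\cQ$ are non-positive.

On $V^2$, the operator $\cQ$ is thus a symmetric $2\times2$ matrix with non-positive off-diagonal entry. Its eigenvector $\ell^2$ has positive coordinates. Hence $\delta_2\geqslant0$.

On $V^3$, use the normalized basis $(3),(2,1),(1,1,1)$. The total Casimir operator is tridiagonal, with positive off-diagonal entries. Its unit eigenvectors $\xi\in\ell P^2$ and $\xi'\in P^3$ belong to the second and third largest eigenvalues. By the oscillation theorem, $\xi_1\xi_3<0$ and the coordinates of $\xi'$ alternate strictly in sign. Choose $i\in\{1,3\}$ with $\xi_i\xi_2\geqslant0$. Then
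\begin{align*}
0\geqslant\cQ_{i2}=\delta_2\,\xi_i\xi_2+\delta_3\,\xi'_i\xi'_2,
\end{align*}
which forces $\delta_3\geqslant0$.
\end{proof}

\section{Quadrics and the main theorem}
The heights on a quadric are computed in this section. The preceding results are then combined.

\subsection{Split quadrics}
A quadric of odd dimension has no primitive class of positive degree. Let then $X\subset\mathbb{P}^{2n+1}_{\Z}$ be defined by $q=\sum_{i=0}^nx_iy_i=0$, and let $\oL_0$ be $\mathcal{O}(1)$ with the Fubini--Study metric. Up to scalars, the only primitive class of positive degree is $\alpha=[Z]-[Z']\in P^n$, where
\begin{align*}
Z=\{y_0=\cdots=y_n=0\},\qquad Z'=\{y_0=\cdots=y_{n-1}=x_n=0\}.
\end{align*}
Let $\widehat\alpha=(Z-Z',g)$ be a lift to $A^n$. The sections $x_n|_Z$ and $y_n|_{Z'}$ have the same divisor, so that
\begin{align*}
\hL_0\,\widehat\alpha=a\big(\omega_0\,g-\log\|x_n\|^2\,\delta_Z+\log\|y_n\|^2\,\delta_{Z'}\big).
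\end{align*}
The harmonic form $\alpha_0$ is annihilated by $\omega_0$. By invariance, its restrictions to $Z$ and $Z'$ are constant multiples of $\omega_0^n$. As the mean of $-\log\|x_n\|^2$ over $\mathbb{P}^n(\C)$ is $H_n$, one obtains $h_\alpha(\oL_0)=H_n/2$.

The height of $X$ is known \cite{CM} and is quickly recovered. On the unit sphere, $\log|x|^2$ and $\log|y|^2$ have mean $H_n-H_{2n+1}$, so that $\log|q|^2$ has mean $H_n-2H_{2n+1}$. The height of $\mathbb{P}^{2n+1}$ is $\frac12\sum_{j=1}^{2n+1}H_j$. Therefore
\begin{align*}
2(2n+1)\,h_1(\oL_0)=\adeg\big(\hL_0^{2n+1}\big)=\sum_{j=1}^{2n}H_j+\frac{H_n}{2}.
\end{align*}
Now $H_j+H_{2n-j}\leqslant2H_n$ by concavity, and $H_{2n}\leqslant\frac32H_n$ because $1/(n+i)\leqslant1/(2i)$ for $i\leqslant n$. The right-hand side is thus at most $(2n+1)H_n$, whence
\begin{align}
\label{Quadric}
h_1(\oL_0)\leqslant h_\alpha(\oL_0).
\end{align}

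\begin{remark}
For $n=2$, the quadric is $G(2,4)$, and the above formulas give $h_1=43/60$ and $h_\alpha=3/4$. The same values follow from \eqref{Q-Casimir}, with $T_2=22/15$ and $T_0=4/3$.
\end{remark}

\subsection{The arithmetic standard conjectures}
\begin{theorem}
\label{Main}
Let $X$ be a product of Grassmannians and smooth split quadrics over the ring of integers of a number field. Let $\oL$ be a Hermitian line bundle on $X$ with positive curvature and $\adeg(\hL^{d+1})>0$, for instance any arithmetically ample line bundle.
\begin{enumerate}
\item The statements \eqref{HL} and \eqref{HI} hold for $p\leqslant3$.
\item If $\min(r,N-r)\leqslant3$ for each factor $G(r,N)$, they hold for all $p$.
\end{enumerate}
\end{theorem}
\begin{proof}
Consider first the invariant metric on a single factor. In the stated range of codimensions, no eigenvalue of $\cQ$ is smaller than $h_1(\oL_0)$. This is trivial for projective spaces and odd quadrics, and follows otherwise from Lemmas \ref{Monotone}, \ref{Three}, \ref{Low} and from \eqref{Quadric}. By Lemma \ref{Products}, the same is true on $X$. Theorem \ref{Comparison} now gives
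\begin{align*}
h_\alpha(\oL)\geqslant h_1(\oL)>0
\end{align*}
for all non-zero primitive classes in this range, and Lemma \ref{Criterion} applies.
\end{proof}

The hypothesis on the height cannot be weakened, since it is the case $p=0$ of \eqref{HI}.

\section{Conclusion}
The conjectures of Gillet and Soul\'e have been established for all arithmetically ample line bundles on products of split quadrics and of Grassmannians $G(r,N)$ with $r\leqslant3$. On these varieties, the inequalities in all codimensions follow from the positivity of a single height.

For $4\leqslant r\leqslant N-4$ and $p\geqslant4$, the conjectures for arbitrary ample metrics are not proved here. By Theorem \ref{Comparison}, they would follow if the operator $\sum_{a<b}T^{(ab)}$ attained its largest eigenvalue on the component of highest spin of $\Lambda^rW$. This is a question about the Racah algebra of higher rank. It would also be worthwhile to determine the sign of the right-hand side of \eqref{Onofri} for the other flag varieties.

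\end{document}
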